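# Lifetime of the singlon and doublon numbers in strongly interacting Bose-Hubbard chains

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent experiment attributed slow relaxation in Bose-Hubbard chains to Hilbert space fragmentation, after observing that the numbers of singlons and doublons stay constant for about ten tunneling times. No energy gap protects these numbers, since three doublons have the same interaction energy as one triplon and three singlons. Here we prove that they are nevertheless long-lived, because of an arithmetic selection rule: the number of oddly occupied sites is conserved through third order in the hopping $J$. For every initial state with at most two atoms per site, and for every potential with steps up to one sixth of the interaction $U$, the singlon and doublon densities are conserved for $Jt\ll(U/J)^{9/4}$. This holds uniformly in the system size and without truncating the occupations. For a fixed chain length, or for a fixed occupation cutoff at any length, the range extends to $Jt\ll(U/J)^3$. The exponent 3 is optimal: in a suitably tuned potential, a fourth-order resonance destroys almost all doublons on that time scale.

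## Introduction

An isolated quantum system is expected to thermalize unless conservation laws prevent it [1]. In Hilbert space fragmentation (HSF), conservation laws and kinetic constraints divide the state space into many disconnected sectors [2]. In cold-atom realizations, such as tilted lattices [3], the constraints emerge from a large energy scale and are only approximate. It is therefore essential to know how long they last.

Honda et al. [4] observed slow relaxation of a doublon density wave in Bose-Hubbard chains without tilt. They found that the numbers of singlons and doublons were conserved up to $Jt\simeq10$ in chains of about 25 sites, and took this as the signature of HSF. The theory of this regime rests on second-order effective Hamiltonians and on numerics for finite chains [5–8]. In particular, Ref. [7] labels the sectors by the numbers of sites with each occupation, and argues that energy gaps keep them apart. However, different occupation patterns can have the same interaction energy, as is familiar from degenerate perturbation theory for this model [6,9]. The simplest case that affects the experiment is

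$$|2,2,2,0\rangle\ \longleftrightarrow\ |3,1,1,1\rangle. \tag{1}$$

Existing lifetime results do not control such processes. The exponentially long lifetime of a single doublon [10] concerns a dilute gas. Rigorous prethermalization theorems [11,12] require a bounded perturbation. Moreover, they protect the total interaction energy, which process (1) leaves unchanged. Asymptotic localization of untruncated bosons [13] concerns high-density equilibrium states. Bosonic propagation bounds [14,15] limit transport, but do not conserve occupation patterns.

In this work, we prove the conservation laws observed in Ref. [4] for arbitrarily long chains and for times that diverge as a power of $U/J$. We identify the conserved charge responsible for them and compute the leading process that violates it. We also deduce a bound on the relaxation of the doublon imbalance in the presence of singlons. To our knowledge, the selection rule and these lifetime bounds are new.

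## Results

**Model and observables**

We set $\hbar=1$ and consider an open chain of $M$ sites,

$$H=E-J\sum_{x=1}^{M-1}\left(a_x^\dagger a_{x+1}+\mathrm{h.c.}\right),\qquad E=UD+\sum_xV_xn_x,\qquad D=\frac12\sum_xn_x(n_x-1). \tag{2}$$

We assume

$$0<\varepsilon\equiv J/U\le1,\qquad |V_{x+1}-V_x|\le U/6. \tag{3}$$

The potential is otherwise arbitrary. The trap of Ref. [4] has steps below $0.08U$ across the cloud. We allow the model to be projected onto $n_x\le K$, with $2\le K\le\infty$. The full Bose-Hubbard model is $K=\infty$.

Let $N$ be the total atom number, and let $N_j$ be the number of sites with exactly $j$ atoms. Thus $N_1$ counts singlons and $N_2$ counts doublons. We write $N_>=N-N_1-2N_2$ for the number of atoms on sites with $n_x\ge3$, and $N_{\rm odd}$ for the number of sites with odd occupation.

Throughout, the initial state is any pure or mixed state supported on configurations with all $n_x\le2$. This includes $|\cdots2020\cdots\rangle$ and its mixtures with singlons.

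**A parity selection rule**

Strong-coupling perturbation theory generates processes that conserve $D$ and consist of hops on a connected set of bonds.

*Lemma 1. A process of at most three hops on a connected set of bonds conserves $N_{\rm odd}$ whenever it conserves $D$.*

*Proof.* The square of an integer is congruent to 1 modulo 4 if the integer is odd, and to 0 otherwise. Hence

$$N_{\rm odd}\equiv\sum_xn_x^2=2D+N\pmod4.$$

A nonzero change of $N_{\rm odd}$ therefore requires at least four sites to change parity. At most three connected hops can reach four sites only if they use three consecutive bonds once each. In that case the two inner sites change parity twice, and only two sites change parity overall. ∎

The lemma holds for arbitrarily large occupations. For example, $|3,3,0\rangle\to|4,1,1\rangle$ takes two hops and changes $N_1$, but it preserves $N_{\rm odd}$.

The three charges $N$, $D$ and $N_{\rm odd}$ combine into a nonnegative one,

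$$F=\frac{2D-N+N_{\rm odd}}4=\sum_xf(n_x),\qquad f(n)=\left\lfloor\frac{(n-1)^2}4\right\rfloor. \tag{4}$$

The function $f$ vanishes exactly for $n=0,1,2$. Through third order, a state with $F=0$ therefore keeps $F=0$. In that sector $N_1=N_{\rm odd}$ and $N_2=D$ are both conserved.

**Long-time conservation of the singlon and doublon numbers**

The selection rule alone does not give a lifetime, because Bose enhancement makes the omitted terms unbounded. Our main result overcomes this difficulty.

*Theorem 1. There is an absolute constant $C$ such that, under (3), for all $M$, $K$ and $t\ge0$,*

$$\frac{|\langle N_1\rangle_t-\langle N_1\rangle_0|+|\langle N_2\rangle_t-\langle N_2\rangle_0|+\langle N_>\rangle_t}{M}\le C\left(\frac JU+\frac t\tau\right), \tag{5}$$

*where*

$$\tau=\frac{U^3}{\kappa J^4},\qquad\kappa=\min\left\{K^2,\ M^{1/3},\ (U/J)^{3/4}\right\}. \tag{6}$$

The three regimes are:

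| Chain length | Occupation cutoff | Guaranteed $J\tau$ |
|---|---|---|
| any | none | $(U/J)^{9/4}$ |
| $M$ | none | $(U/J)^3/M^{1/3}$ |
| any | $K$ | $(U/J)^3/K^2$ |

As $U/J\to\infty$, each of these times is much longer than the doublon tunneling time, which is of order $U/J^2$.

The proof is in Secs. S.1 and S.2. The exponent $9/4$ arises as follows. By time $t$, the density of $F$ can reach order $s^2$, where $s=J^4t/U^3$. In the worst case, all of the $F$ within a distance $Jt$ gathers on a few sites. Bose enhancement then speeds up the violation of parity by a factor of order $Jts^2$. This feedback is harmless as long as $Jts^3\ll1$.

**Optimality of the dependence on $U/J$**

Process (1) takes four hops and changes $N_{\rm odd}$ by four, so Lemma 1 allows it. Its resonant amplitude, in the limit of a flat potential, is

$$-8\sqrt3\,J^4/U^3. \tag{7}$$

This is derived in Sec. S.5. The process can act on a macroscopic fraction of the atoms.

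*Theorem 2. Let $3\le K<\infty$. For every sufficiently small $J/U$, there are a potential satisfying (3) and a time $t_*\le U^3/(8J^4)$ with the following property. For every $M$ divisible by 6, the initial state $|222000\,222000\cdots\rangle$, which has $N_2=M/2$, obeys*

$$\langle N_2\rangle_{t_*}\le3+C_K(J/U)M.$$

*The smallness condition and the constant $C_K$ depend only on $K$.*

The proof is in Sec. S.4. For each fixed $K\ge3$, the shortest lifetime over the admissible states and potentials is thus of order $U^3/J^4$, even in the thermodynamic limit. The same is true of the untruncated model at any fixed $M=12,18,\dots$, since a cutoff $K=2M$ is then no restriction. In particular, no exponential lifetime bound can hold for the doublon number in this class.

**Effect of singlons on the imbalance dynamics**

Let $\mathcal S=\sum_x(-1)^{x+1}\mathbf 1(n_x=2)$, so that the doublon imbalance is $\langle\mathcal S\rangle/\langle N_2\rangle$. Let $\nu=\langle N_1\rangle_0/M$ be the initial singlon density.

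*Corollary. Under the assumptions of Theorem 1,*

$$\frac{|\langle\mathcal S\rangle_t-\langle\mathcal S\rangle_0|}M\le C\left[\frac JU+\left(\nu+\frac JU\right)Jt\right]. \tag{8}$$

A doublon density wave therefore survives for a time at least of order $1/(\nu J+J^2/U)$. The two rates correspond to exchange with singlons and to pair tunneling, the two relaxation channels discussed in Ref. [4]. The proof is in Sec. S.3.

## Discussion

We have shown that the conserved quantities observed in Ref. [4] persist in arbitrarily long chains, well beyond the time on which doublons move. Their protection comes from a parity charge together with the interaction energy. The charge is directly measurable, because ideal pairwise photoassociation leaves exactly $N_{\rm odd}$ atoms.

The rule relies on the chain geometry. On a lattice with three or more neighbors per site, three doublons can each give one atom to an empty common neighbor, which realizes (1) in only three hops.

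The results have three limitations.

- The constants are not optimized, so we obtain scaling laws and no numerical error bars at the experimental values of $U/J$.
- For untruncated chains of unbounded length, the optimal exponent lies between $9/4$ and $3$. We have not closed this gap.
- Theorem 2 uses a tuned potential. In a flat chain, a golden-rule estimate from (7) suggests a slower rate of order $J^7/U^6$, which we have not proved.

## Materials and Methods

**Conventions**

Constants $C$ may change from line to line. They are absolute, except in Sec. S.4. Since $N\le2M$, all Hilbert spaces are finite dimensional. By linearity it suffices to treat pure initial states $\psi_0$.

Suppose that an operator $A$ acts on an interval and conserves the number $m$ of atoms in it. We define $\|A\|_m$ as the larger of the maximal row sum and the maximal column sum of

$$|\langle n'|A|n\rangle|\,e^{|n'-n|},\qquad|n'-n|=\sum_x|n'_x-n_x|,$$

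over configurations of that interval with $m$ atoms. This norm is submultiplicative and dominates the operator norm on the sector. We write $\mu=\min(\varepsilon m,1)$.

**Dressed Hamiltonian**

We use a local Schrieffer-Wolff transformation [11,16], in a form that remains valid at all occupations.

*Lemma 2. There are an absolute range $\rho$ and a unitary $Y$ such that*

$$YHY^\dagger=E+\sum_x(Z_x+W_x+R_x). \tag{9}$$

*The Hermitian operators $Z_x,W_x,R_x$ act on the window $\{y:|y-x|\le\rho\}$ and conserve its atom number $m_x$. They satisfy*

$$\|Z_x\|_m\le CJm,\qquad\|W_x\|_m\le CJm\mu^3,\qquad\|R_x\|_m\le CJm\mu^5. \tag{10}$$

*They and $Y$ have the following further properties.*

*(a) $Z_x$ commutes with $D$ and $N_{\rm odd}$, and $W_x$ commutes with $D$.*

*(b) Up to a term of norm at most $CJm\mu$, $Z_x$ is the $D$-conserving part of the hopping on the bond $(x,x+1)$.*

*(c) For an operator $O_x$ on site $x$, $Y^\dagger O_xY=Y_x^\dagger O_xY_x$. Here $Y_x$ is a unitary on the window that conserves $m_x$ and obeys $\|Y_x-1\|_m\le C\mu$.*

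We write $\langle\cdot\rangle'_t$ for expectations in the dressed state $\psi'(t)=Ye^{-iHt}\psi_0$. Property (c) and $\sum_xm_x\le CM$ give

$$|\langle O\rangle'_t-\langle O\rangle_t|\le C\varepsilon M\qquad\text{for }O=N_1,\ N_2,\ \mathcal S. \tag{11}$$

On $\psi_0$ we have $f(n_x)=0$ and $m_x\le2(2\rho+1)$. Therefore

$$\langle f(n_x)\rangle'_0=\|f(n_x)^{1/2}(Y_x-1)\psi_0\|^2\le C\varepsilon^2,\qquad n_x\le2(2\rho+1)\ \text{on }\psi'(0). \tag{12}$$

**Rate inequality for functions of the occupations**

Let $F_x$ be the sum of $f(n_y)$ over the window of $x$. For $0<s\le1$, define

$$w_x(n,n')=\begin{cases}s&\text{if }F_x(n)=0<F_x(n'),\\1/s&\text{if }F_x(n')=0<F_x(n),\\1&\text{otherwise.}\end{cases}$$

For a real function $O(n,t)$ of the occupations, put

$$\Gamma_s[O](n)=\sum_x\ \sum_{h\in\{Z_x,W_x,R_x\}}\ \sum_{n'}|\langle n'|h|n\rangle|\,|O(n')-O(n)|\,w_x(n,n').$$

Then

$$\frac d{dt}\langle O\rangle'_t\le\big\langle\partial_tO+\Gamma_s[O]\big\rangle'_t. \tag{13}$$

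To see this, note that $E$ commutes with $O$, and expand the remaining commutators in the Fock basis. Then use the Hermiticity of each $h$ and

$$2|\psi'_n||\psi'_{n'}|\le w_x(n,n')|\psi'_n|^2+w_x(n',n)|\psi'_{n'}|^2,$$

which holds because $w_x(n,n')\,w_x(n',n)=1$.

## Supplementary Materials

### S.1 Construction of the dressed Hamiltonian

A *$k$-hop term* on an interval $X$ is a sum of maps $|n\rangle\mapsto c(n)|n+\delta\rangle$. The coefficient $c$ depends only on the occupations in $X$. The displacement $\delta$ results from $k$ hops that use every bond of $X$ and no other bond.

The commutator of a $j$-hop term and a $k$-hop term vanishes if their intervals are disjoint. Otherwise it is a $(j+k)$-hop term on the union of the intervals.

We say that a local operator has *order $k$* if its norm is at most $CJm\mu^{k-1}$. This bound is increasing in $m$, so it persists when the interval is enlarged. The hopping in (2) consists of one-hop terms of order one.

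We perform steps $k=1,\dots,5$. Before step $k$, the Hamiltonian is $E$ plus a bounded number of terms per site, of two kinds:

- $j$-hop terms of order $j$, for $j\le5$, where those with $j<k$ commute with $D$;
- remainder terms of order six, with bounded support.

Let $Q_X$ be the total $k$-hop term on $X$. We retain its matrix elements that conserve $D$. Its other elements with $\varepsilon m>1$ have $\mu=1$, so they are of order six and join the remainder. Call the rest $Q'_X$, and set

$$\langle n'|S_X|n\rangle=\frac{\langle n'|Q'_X|n\rangle}{E(n')-E(n)}.$$

On these elements $D$ changes by a nonzero integer, while the potential energy changes by at most $kU/6$. Each denominator therefore has modulus at least $U/6$. It depends only on the occupations in $X$. Thus $S_X$ is an anti-Hermitian $k$-hop term with

$$[S_X,E]=-Q'_X,\qquad\|S_X\|_m\le C\mu^k.$$

The intervals contain at most six sites. Group them into layers according to their length and their left endpoint modulo 6. Intervals in one layer are disjoint. We conjugate successively by $e^S$ for each layer, where $S$ is the sum of its $S_X$. This gives

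$$e^SEe^{-S}=E-\sum_X\sum_{j\ge0}\frac{\mathrm{ad}_{S_X}^{\,j}Q'_X}{(j+1)!},\qquad e^SAe^{-S}=\sum_{j\ge0}\frac{\mathrm{ad}_S^{\,j}A}{j!}$$

for every other local term $A$. Here $\mathrm{ad}_SA=[S,A]$.

The $j=0$ term of the first series cancels $Q'_X$. In the second series only the boundedly many $S_X$ that overlap $A$ contribute, because the generators in a layer have disjoint supports. Each commutator raises both the hop number and the order by $k$.

We keep the contributions with at most five hops as hop terms. Since $\mu\le1$, the tails of the series converge in $\|\cdot\|_m$ and are of order six. Remainder terms stay of order six. The required form is therefore preserved, and after all layers of step $k$ the $k$-hop terms commute with $D$.

Finally, assign each term to the left endpoint $x$ of its interval. Let $Z_x$ collect the terms with at most three hops, $W_x$ those with four or five hops, and $R_x$ the remainder. This gives (10) and (b), and Lemma 1 gives (a).

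The unitary $Y$ is a circuit of bounded depth whose gates obey $\|e^{S_X}-1\|_m\le C\mu$. Take $Y_x$ to be the product of the gates in the causal cone of $x$, and choose $\rho$ large enough. This gives (c). ∎

### S.2 Proof of Theorem 1

**Parameters.** Set $J=1$. The claim is trivial for $t\ge\tau$. Fix $u\in[\varepsilon,1]$ and put $T=u\tau$. We will show that, for $0\le t\le T$,

$$|\langle N_{\rm odd}\rangle'_t-\langle N_{\rm odd}\rangle'_0|+\langle N_>\rangle'_t\le CuM. \tag{S1}$$

This suffices. Indeed, $0\le N_{\rm odd}-N_1\le N_>$ and $2N_2=N-N_1-N_>$, so (S1) controls $N_1$ and $N_2$ in the dressed frame. Equation (11), with $u=\max(\varepsilon,t/\tau)$, then gives (5).

Define

$$s=\varepsilon^3T=u/\kappa,\qquad\theta=\kappa/\sqrt u,\qquad\ell=\kappa^3.$$

From $1\le\kappa\le\varepsilon^{-3/4}$ and $\varepsilon\le u\le1$ we obtain

$$1\le\theta\le\frac1s,\qquad\varepsilon^2\theta^{3/2}\le1,\qquad(\varepsilon^2+s^2)\frac\ell\theta=(\varepsilon^2\kappa^2+u^2)\sqrt u\le2u. \tag{S2}$$

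We distinguish three cases, according to which entry attains the minimum in (6).

- Case I: $\kappa=\varepsilon^{-3/4}$. Then $\ell\le M$ and $T=u\ell$.
- Case II: $\kappa=M^{1/3}$. Then $\ell=M$.
- Case III: $\kappa=K^2$. This case is treated at the end.

**Weights.** In Case I we use the tent functions

$$\varphi_y=\max(0,1-|y-c|/\ell),\qquad c=0,\ell,2\ell,\dots$$

They sum to one on the chain, and at most $3M/\ell$ of them are needed. For a fixed tent, set

$$\chi_y(t)=\frac1{1+\exp[\,|y-c|-\ell-\rho-v(T-t)\,]},\qquad\gamma_y=\chi_y(1-\chi_y).$$

The speed $v$ is a large absolute constant, chosen below. Shrinking weights of this kind come from the theory of bosonic propagation bounds [14].

In Case II we take $\varphi=\chi=1$ and $\gamma=0$. In both cases the following hold:

- $\partial_t\chi_y=-v\gamma_y$ and $\sum_y\chi_y\le C\ell$.
- $\chi_x\ge1/2$ whenever the window of $x$ meets the support of $\varphi$.
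- For $y$ in the window of $x$, $\chi_y$ is comparable to $\chi_x$, $\gamma_y$ is comparable to $\gamma_x$, and $|\chi_y-\chi_x|\le C\gamma_x$. These comparison constants do not depend on $v$.

Define

$$G=\sum_y\chi_yf(n_y),\qquad\Lambda=\sum_y\gamma_yf(n_y).$$

Then $\partial_tG=-v\Lambda$, $\sum_x\chi_xF_x\le CG$ and $\sum_x\gamma_xF_x\le C\Lambda$.

For a transition $n\to n'$ within the window of $x$, let $\Delta$ denote the change of a quantity. Since $n^2\le4+9f(n)$ and $f(n+1)-f(n)=\lfloor n/2\rfloor$, we have

$$F_x\le m_x^2\le C(1+F_x),\qquad\sum_y|\Delta f(n_y)|\le m_x|n'-n|. \tag{S3}$$

**Step 1: growth of $G$.** We claim that

$$\Gamma_s[G]\le C\Lambda+C\varepsilon^3\left(s\ell+G/s+G^2+\varepsilon^2G^{7/2}\right), \tag{S4}$$

where the constant multiplying $\Lambda$ does not depend on $v$. By (4) and Lemma 2(a), $Z_x$ conserves $F_x$. Likewise, $W_x$ changes $F_x$ by $\Delta N_{\rm odd}/4$, which is bounded. There are three kinds of transitions.

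(i) Suppose $F_x(n)=0$, so that $m_x\le C$. Only transitions with $F_x(n')>0$ change $G$. They come from $W_x$ or $R_x$, whose norms are at most $C\varepsilon^3$, and they have weight $s$. They contribute at most $C\varepsilon^3s\chi_x$.

(ii) Suppose $F_x(n)>0=F_x(n')$. Again $m_x\le C$, and only $W_x$ and $R_x$ occur. The weight is $1/s$, so the contribution is at most $C\varepsilon^3\chi_xF_x/s$.

(iii) Suppose both values of $F_x$ are positive. The weight is one, and $m_x^2\le CF_x$. Write

$$\Delta G=\chi_x\Delta F_x+\sum_y(\chi_y-\chi_x)\Delta f(n_y).$$

By (10) and (S3), the second part contributes at most $C\gamma_xm_x^2\le C\gamma_xF_x$. The factor $|n'-n|$ is absorbed by the exponential in the norm.

The first part contributes at most $C\chi_x(m_x\mu^3+m_x^2\mu^5)$. If $\chi_x<1/2$, then $\chi_x\le2\gamma_x$, and this is again at most $C\gamma_xF_x$. If $\chi_x\ge1/2$, it is at most

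$$C\varepsilon^3\chi_xF_x\left(F_x+\varepsilon^2F_x^{5/2}\right), \tag{S5}$$

and in that case $F_x\le CG$. Summing over $x$ proves (S4).

**Step 2: a bounded measure of the violation.** The superlinear terms prevent us from integrating (S4) directly. We therefore introduce

$$P=1-(1+q)^{-3},\qquad q=G/\theta.$$

This function is comparable to $\min(q,1)$.

A transition conserves $m_x$, so (S3) gives $1+G(n)\le C[1+G(n')]$. Since $\theta\ge1$, the mean value theorem yields

$$|\Delta P|\le\frac C\theta(1+q)^{-4}|\Delta G|,\qquad\text{while}\qquad\partial_tP=-\frac{3v}\theta(1+q)^{-4}\Lambda.$$

For large enough $v$, the time derivative absorbs the $\Lambda$ term of (S4). For the other terms we use $q^a(1+q)^{-4}\le CP$ for $1\le a\le4$. By (S2), $1/s+\theta+\varepsilon^2\theta^{5/2}\le3/s$. As $\varepsilon^3/s=1/T$, we obtain

$$\partial_tP+3\Gamma_s[P]\le\frac CT\left(P+\frac{s^2\ell}\theta\right). \tag{S6}$$

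Equation (12) gives $\langle P\rangle'_0\le C\varepsilon^2\ell/\theta$. By (13) and Grönwall's inequality, $\langle P\rangle'_t\le C(\varepsilon^2+s^2)\ell/\theta$ for $t\le T$. In particular,

$$\langle P\rangle'_t\le Cu,\qquad\theta\langle P\rangle'_t\le Cu\ell. \tag{S7}$$

**Step 3: conservation of parity.** Let $A=\sum_y\varphi_y\mathbf 1(n_y\text{ odd})$, so that $0\le A\le2\ell$. Only $C\ell$ windows can change $A$, and all of them have $\chi_x\ge1/2$.

Since $Z_x$ conserves $N_{\rm odd}$, it changes $A$ by at most $C\sigma/\ell$. Here $\sigma=1$ in Case I and $\sigma=0$ in Case II. The terms $W_x$ and $R_x$ change $A$ by at most $C$, and their norms are at most $C\varepsilon^3m_x^4\le C\varepsilon^3(1+F_x^2)$. The weight $1/s$ occurs only in transitions of kind (ii). Hence

$$\Gamma_s[A]\le C\sigma(1+G/\ell)+C\varepsilon^3\left(\ell+G/s+G^2\right). \tag{S8}$$

We have $(1-P)G\le C\theta P$ and $(1-P)G^2\le C\theta^2P\le C\theta P/s$. Using (S7), $\sigma T\le u\ell$ and $s\le u$, we find

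$$\int_0^T\big\langle(1-P)\Gamma_s[A]\big\rangle'_t\,dt\le Cu\ell. \tag{S9}$$

Now put $a=A/(4\ell)\in[0,1/2]$ and $B_\pm=P\pm(1-P)a$. Then

$$\partial_tB_\pm=(1\mp a)\,\partial_tP\le\tfrac12\partial_tP,\qquad\Delta B_\pm=[1\mp a(n')]\,\Delta P\pm[1-P(n)]\,\Delta a.$$

It follows that

$$\partial_tB_\pm+\Gamma_s[B_\pm]\le\frac12\left(\partial_tP+3\Gamma_s[P]\right)+\frac{(1-P)\Gamma_s[A]}{4\ell}.$$

Equations (13), (S2), (S6), (S7) and (S9) give $\langle B_\pm\rangle'_t-\langle B_\pm\rangle'_0\le Cu$. Since $|B_\pm\mp a|\le2P$, the two signs together give

$$|\langle A\rangle'_t-\langle A\rangle'_0|\le Cu\ell. \tag{S10}$$

**Step 4: atoms on highly occupied sites.** Let $N_\chi=\sum_y\chi_yn_y$. By (12), $N_\chi\le C_1\ell$ on the initial dressed state, for an absolute constant $C_1$. In Case II this remains true at all times.

In Case I we use an exponential moment, as in Ref. [15]. Every transition conserves $m_x$, so $|\Delta N_\chi|\le\min(1,C\gamma_x)|n'-n|$. For $O=e^{N_\chi/2}$ this gives $|\Delta O|\le C\gamma_xe^{|n'-n|}O$. Therefore

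$$\partial_tO+\Gamma_1[O]\le(C-v/2)\,O\sum_y\gamma_yn_y\le0$$

for large enough $v$. Thus $\langle e^{(N_\chi-C_1\ell)/2}\rangle'_t\le1$, and so

$$\langle(N_\chi-C_1\ell)_+\rangle'_t\le1\le u\ell.$$

In both cases, the inequality $n\le3f(n)$ for $n\ge3$ implies

$$\sum_y\varphi_yn_y\mathbf 1(n_y\ge3)\le2\min(3G,N_\chi)\le C(\theta+\ell)P+2(N_\chi-C_1\ell)_+.$$

By (S7), the expectation of the right side is at most $Cu\ell$. Summing this bound and (S10) over the tents proves (S1) in Cases I and II.

**Case III.** Take $\chi=\varphi=1$, so that $G=F$ and $A=N_{\rm odd}$. The cutoff gives $F_x\le CK^2$, which we use in (S5) in place of $F_x\le CG$. Since $K^2\le1/s$ and $\varepsilon^2K^3\le1$, the arguments for (S4) and (S8) now give

$$\Gamma_s[F]\le\frac CT(s^2M+F),\qquad\Gamma_s[N_{\rm odd}]\le\frac CT(sM+F).$$

The first inequality and (12) give $\langle F\rangle'_t\le C(\varepsilon^2+s^2)M$. The second, applied to $\pm N_{\rm odd}$, bounds the change of $\langle N_{\rm odd}\rangle'$ by $CuM$. Together with $N_>\le3F$, this proves (S1). ∎

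### S.3 Proof of the bound on the imbalance

Set $J=1$. We may assume $t\le1/\varepsilon$, since (8) is otherwise trivial. Then $t/\tau\le\varepsilon$. Equations (S1) and (11), with $u=\varepsilon$, give

$$\langle N_1\rangle'_t\le(\nu+C\varepsilon)M,\qquad\langle N_>\rangle'_t\le C\varepsilon M.$$

Each transition changes $\mathcal S$ by at most a constant. A window with $F_x>0$ contributes at most $Cm_x$ to $\Gamma_1[\mathcal S]$. This is at most a constant times the number of atoms on its sites with $n_y\ge3$.

Now consider a window with $F_x=0$. By Lemma 2(b), all terms other than the $D$-conserving hop contribute at most $C\varepsilon$. That hop exchanges the occupations $(0,1)$ or $(1,2)$, so it requires a singlon on the bond. Hence

$$\Gamma_1[\mathcal S]\le C(N_1+N_>+\varepsilon M).$$

Applying (13) to $\pm\mathcal S$ and using (11) proves (8). ∎

### S.4 Proof of Theorem 2

Constants in this section may depend on $K$. Divide the chain into cells of six sites, and call the first four sites of each cell its block.

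**Choice of potential.** Take the steps $d_x=V_{x+1}-V_x$ to have period 6, with $|d_x|<U/10$. Suppose that a process moves a net number $j_x$ of atoms to the right across bond $x$. It changes the potential energy by $\sum_xj_xd_x$.

Process (1) has $j=(-1,0,1)$ on the three bonds of a block, so it is resonant when $d_1=d_3$. Choose a generic point $d/U$ on this hyperplane, independently of $\varepsilon$.

Among connected processes of at most four hops, $\sum_xj_xd_x$ then vanishes only for $j=0$ and for $j=\pm(-1,0,1)$ on a block. The latter requires exactly four hops, two of them on the middle bond. We will later shift $d_3$ by $O(\varepsilon J)$. For small $\varepsilon$, this leaves all the other energy differences bounded below by a constant times $U$.

**Effective dynamics.** Repeat Sec. S.1 through four hops. This time, retain only the diagonal elements and the $D$-conserving elements with $j=\pm(-1,0,1)$ on a block. All other denominators are at least a constant times $U$. The restriction $\varepsilon m\le1$ on the generators is automatic for small $\varepsilon$. We obtain

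$$YHY^\dagger=H_0+\sum_xR_x,\qquad\|R_x\|\le CJ\varepsilon^4,$$

with $R_x$ of bounded range. The Hamiltonian $H_0$ consists of $E$, diagonal corrections of size $O(\varepsilon J)$, and the resonant terms on the blocks.

A diagonal hop term uses each of its bonds an even number of times. It therefore spans at most three sites and cannot touch two blocks. The occupations between the blocks are conserved by $H_0$. Thus the blocks evolve independently, and a one-site observable evolved with $H_0$ keeps a bounded support.

A block that starts in $|2220\rangle$ is coupled only to $|3111\rangle$. A second application of the same displacement would give $|4002\rangle$, which has a different $D$. Denote the coupling by $gJ^4/U^3$. Section S.5 shows that $g\to-8\sqrt3$ as $d/U\to0$ along the hyperplane. We choose the generic point close enough to zero that $|g|>13$ in a neighborhood of it.

The detuning of the two states is $d_3-d_1+O(\varepsilon J)$, and it is continuous in $d_3$. The layers of the construction have period 6, so the detuning and the coupling are independent of $M$ and equal in all blocks but the first. By the intermediate value theorem, a shift of $d_3$ by $O(\varepsilon J)$ makes this detuning zero.

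Under $H_0$, every block except possibly the first is then in $|3111\rangle$ at the time

$$t_*=\frac{\pi U^3}{2|g|J^4}<\frac{U^3}{8J^4}.$$

At that time at most three doublons remain.

**Error estimate.** Let $O=\mathbf 1(n_x=2)$ and $O(t)=e^{iH_0t}Oe^{-iH_0t}$. Only boundedly many $R_y$ overlap $O(t)$. Duhamel's formula therefore bounds the effect of the remainder on $O$ by $CJ\varepsilon^4t_*\le C\varepsilon$.

Bounded support also gives $\|YOY^\dagger-O\|\le C\varepsilon$ and $\|Y^\dagger O(t)Y-O(t)\|\le C\varepsilon$. Summing these errors over $x$ proves the theorem. ∎

### S.5 The fourth-order amplitude

The resonant term on a block is built only from operators inside that block. We may therefore compute $g$ on an isolated chain of four sites. Set $U=1$, and write $i=2220$ and $e=3111$.

Slightly away from the hyperplane $d_1=d_3$, the perturbed eigenvector of $YHY^\dagger$ that emerges from $|i\rangle$ is

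$$|i\rangle+\frac{gJ^4}{E(i)-E(e)}|e\rangle+O(J^5).$$

The Taylor coefficients of $Y$ are regular on the hyperplane. Let $\Psi$ be the corresponding eigenvector of $H$, normalized by $\langle i|\Psi\rangle=1$. Then $g$ is the residue, at $E(i)=E(e)$, of the fourth-order coefficient of $\langle e|\Psi\rangle$.

Give the three bonds separate couplings $J_1,J_2,J_3$. By the hop count in Sec. S.4, only the monomial $J_1J_2^2J_3$ contributes to this residue.

Expand $\Psi$ in the unnormalized basis $\prod_x(a_x^\dagger)^{n_x}|0\rangle$, with coefficients $c(n)$ and $c(i)=1$. In this basis, a hop contributes the occupation of the site that it leaves. The eigenvalue equation reads

$$[E(n)-E(i)]\,c(n)=\sum_{n'\to n}J_{\rm bond}\,n'_{\rm source}\,c(n')+\delta E\,c(n),$$

where $\delta E$ is the perturbative energy shift.

At order $J_1J_3$ the two outer bonds are decoupled. Hence $c(3111)=c(3120)\,c(2211)$ at that order, which is regular at resonance. Every other intermediate configuration other than $i$ has $D\ne3$. The residue is therefore continuous at $d=0$, and we evaluate it there.

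The only relevant part of $\delta E$ is $-12J_2^2$. The recursion gives the following coefficients.

| Monomial | $n$ | $D(n)-3$ | Right side | $c(n)$ |
|---|---|---|---|---|
| $J_1$ | 3120 | 1 | $2$ | $2$ |
| $J_3$ | 2211 | −1 | $2$ | $-2$ |
| $J_2$ | 2130 | 1 | $2$ | $2$ |
| $J_2$ | 2310 | 1 | $2$ | $2$ |
| $J_1J_3$ | 3111 | 0 | product rule | $-4$ |
| $J_1J_2$ | 3030 | 3 | $2+2$ | $4/3$ |
| $J_1J_2$ | 3210 | 1 | $4+6$ | $10$ |
| $J_2J_3$ | 2121 | −1 | $-4+6$ | $-2$ |
| $J_2J_3$ | 2301 | 1 | $-2+2$ | $0$ |
| $J_1J_2^2$ | 3120 | 1 | $4+20-24$ | $0$ |
| $J_2^2J_3$ | 2211 | −1 | $-4+0+24$ | $-20$ |
| $J_1J_2J_3$ | 3021 | 1 | $-4+4-2$ | $-2$ |
| $J_1J_2J_3$ | 3201 | 1 | $-4+10+0$ | $6$ |

At order $J_1J_2^2J_3$, the right side for $n=3111$ is

$$2(0)+2(-20)+2(-2)+2(6)+(-12)(-4)=16.$$

Passing to normalized Fock states multiplies this by $\sqrt{3!/(2!)^3}=\sqrt3/2$. The singular part of $\langle e|\Psi\rangle$ is thus $8\sqrt3\,J^4/[E(e)-E(i)]$, so $g=-8\sqrt3$. No occupation above three occurs, so the result holds for every $K\ge3$. This proves (7). ∎

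## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] P. Sala et al., Phys. Rev. X **10**, 011047 (2020); V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[3] S. Scherg et al., Nat. Commun. **12**, 4490 (2021); T. Kohlert et al., Phys. Rev. Lett. **130**, 010201 (2023).

[4] K. Honda, Y. Takasu, S. Goto, H. Kazuta, M. Kunimi, I. Danshita, and Y. Takahashi, "Observation of slow relaxation due to Hilbert space fragmentation in strongly interacting Bose-Hubbard chains," arXiv:2502.02959.

[5] G. Carleo, F. Becca, M. Schiró, and M. Fabrizio, Sci. Rep. **2**, 243 (2012).

[6] A. Russomanno, M. Fava, and R. Fazio, Phys. Rev. B **102**, 144302 (2020).

[7] M. Kunimi and I. Danshita, Phys. Rev. A **104**, 043322 (2021).

[8] J. C. Pelayo and I. Danshita, arXiv:2602.20780.

[9] O. Mansikkamäki, S. Laine, A. Piltonen, and M. Silveri, "Beyond hard-core bosons in transmon arrays," arXiv:2205.05958.

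[10] A. L. Chudnovskiy, D. M. Gangardt, and A. Kamenev, Phys. Rev. Lett. **108**, 085302 (2012).

[11] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[12] M. Gallone, "On exponentially long prethermalization timescales in isolated quantum systems," arXiv:2604.13781.

[13] A. Bols and W. De Roeck, "Asymptotic localization in the Bose-Hubbard model," arXiv:1612.04731.

[14] J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

[15] T. Kuwahara, T. V. Vu, and K. Saito, Nat. Commun. **15**, 2520 (2024).

[16] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966); A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).
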